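\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{claim}[lemma]{Claim}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\Min}{\textsc{Min}}
\newcommand{\cG}{\mathcal{G}}

\title{Approximating First-Order Minimization Problems on Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A first-order formula $\varphi(X)$ in which the set variable $X$ occurs only positively defines a minimization problem: find a vertex set of least weight that satisfies $\varphi$. Dawar, Grohe, Kreutzer and Schweikardt [LICS'06] gave approximation schemes for the unweighted problems of this form on minor-closed classes. Dvo\v{r}\'ak [SWAT'22] proved approximation meta-theorems for first-order \emph{maximization} on far more general sparse classes, and the minimization side was left open.

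We prove all three corresponding theorems for minimization, for every positive formula and with arbitrary nonnegative weights. There is a constant-factor approximation on every class of bounded expansion, an efficient polynomial-time approximation scheme (EPTAS) on every efficiently fractionally treewidth-fragile class, and a quasi-polynomial-time approximation scheme on every class with strongly sublinear separators.

The proof resembles the reduction that Lokshtanov, Panolan, Saurabh, Xue and Zehavi [SODA'23] designed for disk graphs. We order the vertices so that each one reaches few larger vertices through smaller ones, and use this to pass to an instance whose components have bounded radius. Where their reduction deletes vertices, ours duplicates them.
\end{abstract}

\section{Introduction}

Approximation schemes for graph problems are often found one problem at a time, and are later explained by a meta-theorem. A standard setting for such theorems is the following. Let $\varphi(X)$ be a first-order formula in which the set variable $X$ occurs only positively. The problem $\Min_\varphi$ asks, given a vertex-weighted graph $G$, for a set $X$ of minimum weight with $G\models\varphi(X)$. Examples include \textsc{Vertex Cover}, \textsc{Distance-$r$ Dominating Set}, \textsc{Identifying Code}, and hitting all (induced) copies of a fixed graph. There are also examples with nested demands, such as ``every client has an adjacent server all of whose suppliers are in $X$''. If $X$ occurs only negatively, one gets maximization problems such as \textsc{Independent Set}.

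Dawar et al.~\cite{DGKS} showed that the unweighted problems of both kinds have polynomial-time approximation schemes (PTASes) on every proper minor-closed class. Their proof rests on Baker's layering technique~\cite{Baker}, and Dvo\v{r}\'ak~\cite{BakerGame} extended it to the classes on which layering can be applied recursively, called Baker classes.

For maximization one can go much further. Dvo\v{r}\'ak~\cite{Meta} proved that every weighted monotone first-order maximization problem has a constant-factor approximation on classes of bounded expansion, a PTAS on efficiently fractionally treewidth-fragile classes, and a quasi-polynomial-time approximation scheme (QPTAS) on classes with strongly sublinear separators. Informally, a class is fractionally treewidth-fragile if one can reach bounded treewidth by deleting a random set that contains each vertex with small probability.

These proofs discard a random part of the solution, which a minimization problem does not allow, and the minimization side was left open in~\cite{Meta}. The same gap appears for valued constraint satisfaction. There, Mezei, Wrochna and \v{Z}ivn\'y~\cite{MWZ} handle maximization on fragile classes, but minimization only on Baker classes. We ask whether the three theorems of~\cite{Meta} hold for $\Min_\varphi$.

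\subsection{Our results}

The answer is yes in all three cases.

\begin{theorem}\label{thm:main}
Let $\varphi(X)$ be a first-order formula that is positive in $X$, and let $\cG$ be a graph class. With arbitrary nonnegative vertex weights, $\Min_\varphi$ admits on $\cG$:
\begin{enumerate}
\item[(i)] a polynomial-time constant-factor approximation, if $\cG$ has bounded expansion;
\item[(ii)] an EPTAS, if $\cG$ is efficiently fractionally treewidth-fragile;
\item[(iii)] a QPTAS, if $\cG$ has strongly sublinear separators.
\end{enumerate}
\end{theorem}

To our knowledge, none of the three statements was known for general $\varphi$, even with unit weights. All the algorithms are deterministic. Part~(i) cannot be improved to a PTAS unless P${}={}$NP, because \textsc{Vertex Cover} is APX-hard on graphs of bounded degree. Part~(ii) covers, for example, intersection graphs of balls of bounded ply in fixed dimension and graphs of bounded comparable box dimension, when a representation is given~\cite{Box}. On a proper minor-closed class it runs in time $2^{O(1/\varepsilon)}n^{O(1)}$.

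The theorem also has a consequence for dense graphs.

\begin{theorem}\label{thm:disk}
Let $\mathcal K$ be a graph class that is defined by finitely many forbidden induced subgraphs and excludes some clique. Deleting a vertex set of minimum weight so that the remaining graph lies in $\mathcal K$ admits an EPTAS on disk graphs given with a realization.
\end{theorem}

This includes the weighted problem of hitting all copies of any fixed subgraph. Weighted deletion problems on disk graphs were raised as a question in~\cite{Disk}.

\subsection{Framework for minimization on sparse graphs}

Our reduction resembles the framework of Lokshtanov et al.~\cite{Disk} for vertex deletion on disk graphs. Its central observation is that, at bounded ply, a disk is close to only a few larger disks, even when the contact is made through a smaller disk. They compute an order with this property from the graph alone. With it they reduce, at a small loss, to instances whose local structure has bounded radius, and there planar techniques apply.

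We also use an order to reach bounded radius. Orders of this kind exist in every class of bounded expansion~\cite{Zhu}. For a general formula, however, no vertex can safely be deleted or bought. We therefore obtain bounded radius by making \emph{copies} of vertices.

\begin{theorem}[Informal version of Theorem~\ref{thm:red}]
Given a graph $G$ from a class of bounded expansion, one can build a graph $H$ with no long path, consisting of a bounded number of copies of each vertex of $G$, on which $\varphi$ can be evaluated. If $G-D$ has treewidth $t$, then we can merge the copies of every vertex that does not depend on $D$, and the resulting graph has treewidth $O(t+1)$. Each vertex depends on only a bounded number of vertices.
\end{theorem}

Solving the problem exactly on $H$ loses a constant factor, since a vertex may be paid for once per copy. After merging, this loss is confined to the vertices that depend on $D$. When $D$ is random, these carry a small fraction of the optimum.

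\subsection{Other related work}

Several individual problems were understood before. Dvo\v{r}\'ak~\cite{Dom} gave a constant-factor approximation for distance-$r$ domination on classes of bounded expansion. On classes with strongly sublinear separators, local search gives PTASes for unweighted domination and covering problems~\cite{HQ}, and unweighted subgraph hitting has an EPTAS~\cite{Hit}. Recent work treats deletion problems on induced-minor-free graphs~\cite{IMF} and weighted independent set under a weaker separator condition~\cite{BC}. These results concern specific problems or families of deletion problems, and do not apply to arbitrary formulas.

Some of our ingredients are borrowed. Paying for a few vertices more than once goes back to Baker~\cite{Baker} and was formalized by Dvo\v{r}\'ak's thin overlays~\cite{Thin}. Splitting a quantifier over the classes of a low-treedepth coloring is standard in model checking~\cite{DKT}, and Lemma~\ref{lem:forest} is a form of such a coloring~\cite{Sparsity,Zhu}. Protecting a bounded number of short paths per vertex from deletion is an idea of Dvo\v{r}\'ak and Lahiri~\cite{DL}. The new steps are Lemma~\ref{lem:path}, which bounds the paths of the \emph{entire} nested case split at once, and Lemma~\ref{lem:merge}, which merges most of the copies back.

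\subsection{Roadmap}

Section~\ref{sec:overview} outlines the proof and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:red} contains the reduction, and Section~\ref{sec:dp} solves the reduced instances. Section~\ref{sec:app} derives Theorems~\ref{thm:main} and~\ref{thm:disk}. Section~\ref{sec:concl} lists open questions.

\section{Overview of our techniques}\label{sec:overview}

Consider weighted \textsc{Dominating Set}, and suppose that $G-D$ has small treewidth. What should we do with a vertex $v\in D$? We cannot forbid it, as the optimum may rely on it. We cannot buy it, as its weight may far exceed the optimum. We could give each component of $G-D$ its own copy of $v$, but there may be very many components. We need a way to use boundedly many copies of $v$ without rebuilding a graph of large treewidth.

\paragraph{Step 1.} Order the vertices so that each vertex sees few larger ones through short paths. We split $V(G)$ into a bounded number of classes so that, within one class, these sets of larger vertices are the root paths of a shallow forest. Every short walk between two members of the class then passes through a common ancestor.

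\paragraph{Step 2.} We split the first quantifier of $\varphi$ over such classes. Inside each case we split the second quantifier, and so on. Every case gets fresh copies of the vertices in its class, joined to the copies in the enclosing cases. Each case may decide for itself which of its copies are in the solution. Since $\varphi$ is positive, taking a vertex whenever one of its copies is taken gives a feasible set. This is the only use of positivity.

The resulting graph $H$ has no long path. The reason is that we choose the partitions from the innermost quantifier outwards. When we choose the partition for a quantifier, we already know that a path can spend only a bounded time in the inner cases. We therefore take the radius in Step~1 to exceed that bound. Each excursion into the inner cases then uses up a copy of an ancestor in a shallow forest, and few such copies exist.

\paragraph{Step 3.} We merge the copies of all vertices that are unaffected by $D$. The unmerged copies form components of bounded radius. Such a component may touch many merged vertices. We set aside the copies that are visible as larger vertices from a merged vertex. Their originals avoid $D$, so they fit into a tree decomposition obtained from that of $G-D$. Each remaining component has only larger neighbors, and these lie together in one bag.

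\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.} Input graphs are finite, simple and nonempty, have $n$ vertices, and may carry vertex labels from a fixed finite set. We write $\tw(G)$ for treewidth. We use the standard facts that every clique lies in some bag of a tree decomposition, and that the bags meeting a connected set form a subtree. A \emph{lazy walk} with $r$ steps is a sequence $v_0,\dots,v_r$ in which consecutive vertices are equal or adjacent. The \emph{height} of a rooted forest is the largest number of vertices on a path from a root to a leaf. Every node counts as its own ancestor.

\paragraph{Formulas.} Formulas are built from the atoms $x=y$, $E(x,y)$, $P(x)$ for labels $P$, and $X(x)$, using $\wedge,\vee,\neg$ and quantifiers over vertices. A formula $\varphi(X)$ without free vertex variables is \emph{positive} if every occurrence of $X$ is under an even number of negations. In that case every superset of a satisfying set also satisfies $\varphi$. We may assume that
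\[
\varphi=Q_1x_1\cdots Q_kx_k\ \psi ,
\]
where $k\ge1$, each $Q_i$ is $\exists$ or $\forall$, and $\psi$ is quantifier-free and positive in $X$. An instance of $\Min_\varphi$ is a graph $G$ with weights $w\colon V(G)\to\mathbb Q_{\ge0}$. A set $X$ is \emph{feasible} if $G\models\varphi(X)$.

Throughout, a \emph{constant} depends only on $\varphi$ and the graph class. In our own algorithms the exponent of $n$ is absolute. We omit the polynomial dependence on the encoding length of the weights.

\paragraph{Orders.} Fix a linear order on $V(G)$. Let $W_r(v)$ be the set of vertices $u$ for which there is a lazy walk with at most $r$ steps from $v$ to $u$ on which $u$ is the largest vertex. Note that $v\in W_r(v)$. These are the usual weak reachability sets, with the order reversed. They can be computed in polynomial time by breadth-first search from each $u$ among the vertices not larger than $u$.

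\begin{fact}\label{fact:reach}
If $u,u'\in W_r(v)$ and $u<u'$, then $u'\in W_{2r}(u)$.
\end{fact}
\begin{proof}
Follow the first walk backwards from $u$ to $v$, and then the second one to $u'$.
\end{proof}

The next proposition is the only property of bounded expansion~\cite{Sparsity} that we use.

\begin{proposition}[\cite{Zhu,Dom}]\label{prop:order}
For every class $\cG$ of bounded expansion and every $r$, there are a constant $c$ and a linear-time algorithm that, given $G\in\cG$, computes an order with $|W_r(v)|\le c$ for all $v$.
\end{proposition}

\paragraph{Fragility and separators.}

\begin{definition}
An \emph{$(a,t)$-system} for $G$ is a nonempty list $D_1,\dots,D_m$ of vertex sets such that $\tw(G-D_j)\le t$ for all $j$, and every vertex lies in at most $m/a$ of the sets. A class is \emph{fractionally treewidth-fragile} if there is a function $f$ such that each of its graphs has an $(a,f(a))$-system for every integer $a\ge1$. It is \emph{efficiently} so if such a system can be computed in time $g(a)\cdot n^{O(1)}$ for some function $g$.
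\end{definition}

A class has \emph{strongly sublinear separators} if there are $c,\delta>0$ with the following property. Every $s$-vertex subgraph of a graph in the class has a set of at most $cs^{1-\delta}$ vertices whose removal leaves components with at most $2s/3$ vertices.

\begin{proposition}[\cite{Frag,DN}]\label{prop:be}
Fractionally treewidth-fragile classes and classes with strongly sublinear separators have bounded expansion.
\end{proposition}

\begin{proposition}[\cite{Strong}; see also~\cite{DL,Meta}]\label{prop:polylog}
For every class with strongly sublinear separators there is a polynomial $p$ such that, given a graph in the class and an integer $a\ge1$, one can compute an $(a,p(a\log n))$-system in time $2^{p(a\log n)}$.
\end{proposition}

\section{Reduction to small treewidth}\label{sec:red}

A \emph{lift} of $G$ is a graph $H$ with a surjection $\pi\colon V(H)\to V(G)$ that maps the ends of every edge to equal or adjacent vertices. The elements of $\pi^{-1}(v)$ are the \emph{copies} of $v$. A lift may carry vertex labels and edge colors. For $U\subseteq V(G)$, let $H/U$ be the graph obtained by merging, for each $u\in U$, all copies of $u$ into one vertex, which we also call $u$. Loops and parallel edges are dropped. The graph $H/U$ is again a lift, and we keep the name $\pi$ for its projection.

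This section proves the following theorem.

\begin{theorem}\label{thm:red}
Let $\cG$ have bounded expansion and let $\varphi(X)$ be positive. There are constants $N,L,C$ and a positive formula $\varphi^*(Y)$ of quantifier rank $k$ with the following property. Given $G\in\cG$, one can compute in polynomial time a lift $(H,\pi)$ of $G$, and a set $S(v)\subseteq V(G)$ of size at most $C$ for every $v\in V(G)$, such that:
\begin{enumerate}
\item[(a)] every vertex has at most $N$ copies, and every path of $H$ has at most $L$ vertices;
\item[(b)] for all $X\subseteq V(G)$, we have $G\models\varphi(X)$ if and only if $H\models\varphi^*(\pi^{-1}(X))$;
\item[(c)] if $D\subseteq V(G)$ and $t\ge0$ satisfy $\tw(G-D)\le t$, then $\tw(H/U)\le C(t+1)$ for $U=\{v: S(v)\cap D=\emptyset\}$.
\end{enumerate}
\end{theorem}

Each application of Proposition~\ref{prop:order} below uses its own order. No compatibility between these orders is needed.

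\subsection{First step: splitting the vertices into forest-like classes}

\begin{lemma}\label{lem:forest}
For every $r$ there are constants $m,h$ such that, given $G\in\cG$, one can compute in polynomial time a partition of $V(G)$ into $m$ possibly empty classes with the following property. For each class $B$ there is a rooted forest $T_B$ of height at most $h$, whose nodes are vertices of $G$, such that:
\begin{itemize}
\item every vertex of $B$ is a leaf of $T_B$;
\item every lazy walk in $G$ with at most $r$ steps between two vertices $x,x'\in B$ contains a common ancestor of $x$ and $x'$ in $T_B$.
\end{itemize}
\end{lemma}

\begin{proof}
Compute an order with $|W_{4r}(v)|\le h$ for all $v$. Going from the largest vertex to the smallest, give each $v$ a color from $\{1,\dots,h\}$ that is not used on $W_{4r}(v)\setminus\{v\}$. By Fact~\ref{fact:reach}, the vertices of any one set $W_{2r}(z)$ have distinct colors.

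The \emph{list} of $x$ is $W_r(x)$ in increasing order, so it starts with $x$. The \emph{type} of $x$ is the sequence of colors along its list. The classes are the sets of vertices of equal type. There are at most $m=(h+1)^h$ types.

Fix a class $B$, and suppose that $z$ lies in the lists of both $x\in B$ and $x'\in B$. The colors in a list are distinct and the types agree, so $z$ has the same position in both lists. If this position is not the last, let $y$ and $y'$ be the successors of $z$ in the two lists. They have the same color, and both lie in $W_{2r}(z)$ by Fact~\ref{fact:reach}. Hence $y=y'$.

We may therefore define $T_B$ on $\bigcup_{x\in B}W_r(x)$ by letting the parent of a vertex be its successor in any of these lists that contains it. The ancestors of $x\in B$ are exactly the vertices of $W_r(x)$. A vertex of $B$ occurs only in the first position, so it is a leaf. Finally, the largest vertex of a lazy walk with at most $r$ steps between $x$ and $x'$ lies in $W_r(x)\cap W_r(x')$.
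\end{proof}

\subsection{Second step: a lift without long paths}

We choose partitions $\mathcal P_k,\dots,\mathcal P_1$ of $V(G)$, in this order. The partition $\mathcal P_i$ has $m_i$ classes and comes with a constant $L_i$. Start with $\mathcal P_k=\{V(G)\}$ and $m_k=L_k=1$. For $i<k$, apply Lemma~\ref{lem:forest} with $r=L_{i+1}+1$ to obtain $\mathcal P_i$, its number $m_i$ of classes, and a height bound $h_i$. Then put
\[
N_i=\sum_{j=i+1}^{k}m_{i+1}\cdots m_j,\qquad
M_i=(N_i+1)^{h_i-1},\qquad
L_i=M_i+(M_i+1)L_{i+1}.
\]
All these numbers are independent of $G$.

A \emph{word} is a sequence $\omega=(s_1,\dots,s_i)$ with $0\le i\le k$ and $1\le s_j\le m_j$ for all $j$. For a nonempty word, let $B_\omega$ be the $s_i$-th class of $\mathcal P_i$. The \emph{layer} of $\omega$ is $\{(v,\omega):v\in B_\omega\}$.

The vertices of $H$ are the elements of all layers, and $\pi(v,\omega)=v$. The vertex $(v,\omega)$ carries the labels of $v$ and a new label $P_\omega$. Whenever $\omega$ is a proper prefix of $\omega'$, we join $(v,\omega)$ and $(v',\omega')$
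\begin{itemize}
\item by an \emph{equality edge} if $v=v'$, and
\item by an \emph{adjacency edge} if $vv'\in E(G)$.
\end{itemize}
There are no other edges. Let $N$ be the number of nonempty words, and let $L=L_1$. Every vertex of $G$ has at least one and at most $N$ copies.

\begin{lemma}\label{lem:path}
Every path of $H$ has at most $L$ vertices.
\end{lemma}

\begin{proof}
For a nonempty word $\omega$, let $H_\omega$ be the subgraph induced by the layers of all words that have $\omega$ as a prefix, including $\omega$ itself. We show by downward induction on $i=|\omega|$ that every path of $H_\omega$ has at most $L_i$ vertices. This suffices, since $H$ is the disjoint union of the graphs $H_\omega$ with $|\omega|=1$.

A layer is an independent set, which settles the case $i=k$. Let $i<k$ and let $P$ be a path of $H_\omega$. Let $(x_1,\omega),\dots,(x_\ell,\omega)$ be the vertices of $P$ in the layer of $\omega$, in their order along $P$. The vertices $x_1,\dots,x_\ell$ are distinct leaves of the forest $T=T_{B_\omega}$.

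Removing the layer of $\omega$ from $H_\omega$ leaves the disjoint union of the graphs $H_{\omega'}$, where $\omega'$ extends $\omega$ by one entry. So each of the at most $\ell+1$ remaining subpaths of $P$ has at most $L_{i+1}$ vertices. It remains to show that $\ell\le M_i$.

The part of $P$ from $(x_j,\omega)$ to $(x_{j+1},\omega)$ projects to a lazy walk with at most $L_{i+1}+1$ steps. By Lemma~\ref{lem:forest}, this walk contains a common ancestor $z_j$ of $x_j$ and $x_{j+1}$ in $T$. Since $x_j$ and $x_{j+1}$ are distinct leaves, $z_j$ is neither of them. Thus a copy of $z_j$ lies strictly between $(x_j,\omega)$ and $(x_{j+1},\omega)$ on $P$. A vertex of $G$ has at most $N_i$ copies in $H_\omega$ outside the layer of $\omega$, and $P$ does not repeat vertices. Hence no vertex occurs more than $N_i$ times among $z_1,\dots,z_{\ell-1}$.

We claim that in a forest of height at most $h$, every sequence of distinct leaves with such a choice of common ancestors has length at most $(N_i+1)^{h-1}$. For $h=1$, distinct leaves have no common ancestor, so the length is at most one. For $h>1$, all leaves of the sequence lie in one tree. Cut the sequence at the at most $N_i$ positions where $z_j$ is the root of this tree. In each of the resulting pieces, the leaves and the chosen ancestors lie in the subtree of a single child of the root. The claim follows by induction on $h$, and it gives $\ell\le M_i$.
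\end{proof}

We now translate the formula. For each word $\omega$ of length $i$ we define a formula $\varphi_\omega(y_1,\dots,y_i)$. If $i=k$, obtain it from $\psi$ as follows. For $j\ne j'$, replace $x_j=x_{j'}$ by ``$y_jy_{j'}$ is an equality edge'', and replace $E(x_j,x_{j'})$ by ``$y_jy_{j'}$ is an adjacency edge''. Replace $x_j=x_j$ by true and $E(x_j,x_j)$ by false. Replace $P(x_j)$ by $P(y_j)$ and $X(x_j)$ by $Y(y_j)$. If $i<k$, let $\omega s$ denote $\omega$ extended by $s$, and put
\[
\varphi_\omega=
\begin{cases}
\displaystyle\bigvee_{s=1}^{m_{i+1}}\exists y_{i+1}\,\bigl(P_{\omega s}(y_{i+1})\wedge\varphi_{\omega s}\bigr)&\text{if }Q_{i+1}=\exists,\\[3ex]
\displaystyle\bigwedge_{s=1}^{m_{i+1}}\forall y_{i+1}\,\bigl(\neg P_{\omega s}(y_{i+1})\vee\varphi_{\omega s}\bigr)&\text{if }Q_{i+1}=\forall.
\end{cases}
\]
Let $\varphi^*$ be the formula of the empty word. It is positive in $Y$, has quantifier rank $k$, and does not depend on $G$.

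\begin{lemma}\label{lem:formula}
For every $X\subseteq V(G)$, we have $G\models\varphi(X)$ if and only if $H\models\varphi^*(\pi^{-1}(X))$.
\end{lemma}

\begin{proof}
Put $Y=\pi^{-1}(X)$. Let $\omega$ have length $i$, and for $j\le i$ let $y_j$ be a vertex in the layer of the length-$j$ prefix of $\omega$. We show by downward induction on $i$ that $\varphi_\omega(y_1,\dots,y_i)$ holds in $H$ exactly when $Q_{i+1}x_{i+1}\cdots Q_kx_k\,\psi$ holds in $G$ under the assignment $x_j=\pi(y_j)$.

For $i=k$, the words of any two of the $y_j$ are distinct and one is a prefix of the other. So the edges between them record exactly equality and adjacency in $G$, and corresponding atoms have the same truth value. For $i<k$, the map $\pi$ is a bijection from the union of the layers of $\omega1,\dots,\omega m_{i+1}$ onto $V(G)$, since $\mathcal P_{i+1}$ is a partition. This gives the inductive step. The lemma is the case $i=0$.
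\end{proof}

\subsection{Final step: merging the copies back}

Put $\rho=L+1$ and compute an order with $|W_\rho(v)|\le c$ for all $v$. For each $v$ and each $u\in W_\rho(v)$, fix one lazy walk with at most $\rho$ steps that witnesses $u\in W_\rho(v)$. Let $S_0(v)$ be the set of vertices on the walks fixed for $v$, and define
\[
S(v)=\bigcup_{u\in W_\rho(v)}S_0(u).
\]
Then $v\in S_0(v)\subseteq S(v)$ and $|S(v)|\le c^2(\rho+1)$.

\begin{lemma}\label{lem:merge}
If $\tw(G-D)\le t$ and $U=\{v:S(v)\cap D=\emptyset\}$, then $\tw(H/U)< Nc(t+1)+L$.
\end{lemma}

\begin{proof}
Call a vertex $v$ of $G$ \emph{safe} if $S_0(v)\cap D=\emptyset$. By the definition of $S$, all of $W_\rho(u)$ is safe whenever $u\in U$. Let $G^+$ be the graph on the safe vertices in which $v<u$ are adjacent if $u\in W_\rho(v)$.

\begin{claim}\label{cl:plus}
$G^+$ has a tree decomposition with bags of size at most $c(t+1)$.
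\end{claim}
\begin{proof}
For a safe vertex $u$, let $R_u$ be the set of vertices $v$ for which $u\in W_\rho(v)$ is witnessed by a lazy walk in $G-D$. This set contains $u$. It is connected in $G-D$, because every suffix of a witnessing walk is again a witnessing walk.

Take a tree decomposition of $G-D$ of width at most $t$, and replace each bag $\beta$ by $\{u \text{ safe}:R_u\cap\beta\neq\emptyset\}$. The bags containing a given $u$ form a nonempty subtree. A vertex $v$ lies in $R_u$ only if $u\in W_\rho(v)$, so the new bags have size at most $c(t+1)$. If $v<u$ are adjacent in $G^+$, then the walk fixed for this pair avoids $D$, as $v$ is safe. Hence $v\in R_u\cap R_v$, and some new bag contains both $u$ and $v$.
\end{proof}

Let $Z$ be the set of vertices of $H/U$ outside $U$. These are the unmerged copies. They induce the same graph in $H/U$ as in $H$, so every path inside $Z$ has at most $L$ vertices.

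Call $y\in Z$ \emph{visible} if $H/U$ contains a walk from some $u\in U$ to $y$ such that all its vertices after $u$ lie in $Z$, and every vertex $y'$ on it has $\pi(y')\le\pi(y)$. Let $A$ consist of $U$ and the visible vertices.

\begin{claim}\label{cl:safe}
Every vertex of $\pi(A)$ is safe.
\end{claim}
\begin{proof}
This is clear for $U$. If $y$ is visible from $u$, shorten the walk to a path. This path has at most $L$ vertices in $Z$, so it projects to a lazy walk with at most $L$ steps. Thus $\pi(y)\in W_\rho(u)$, and $\pi(y)$ is safe.
\end{proof}

\begin{claim}\label{cl:clique}
Let $K$ be a component of $(H/U)-A$, and let $\partial K\subseteq A$ be its set of neighbors. Then $\pi(\partial K)$ is a clique of $G^+$.
\end{claim}
\begin{proof}
Choose $z\in K$ with $\pi(z)$ as large as possible. We first show that $\pi(y)>\pi(z)$ for every $y\in\partial K$. Suppose that $\pi(y)\le\pi(z)$. Take a walk showing that $y$ is visible, or the one-vertex walk if $y\in U$, and extend it through $K$ to $z$. The extended walk shows that $z$ is visible, which contradicts $z\notin A$.

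Now let $y,y'\in\partial K$ with $\pi(y)<\pi(y')$. They are joined by a path whose inner vertices lie in $K$. This path has at most $L+1=\rho$ edges, and $\pi(y')$ is the largest vertex of its projection. So $\pi(y')\in W_\rho(\pi(y))$. Both vertices are safe by Claim~\ref{cl:safe}, and hence they are adjacent in $G^+$.
\end{proof}

Take the decomposition from Claim~\ref{cl:plus}, and replace every vertex $v$ in every bag by the at most $N$ vertices of $A$ that project to $v$. An edge of $H/U$ inside $A$ projects to a single safe vertex or to an edge of $G$ between safe vertices, and such an edge belongs to $G^+$. We therefore obtain a tree decomposition of $(H/U)[A]$ with bags of size at most $Nc(t+1)$.

By Claim~\ref{cl:clique}, for each component $K$ some bag contains $\partial K$. The root paths of a depth-first search tree of $K$ form a tree decomposition of $K$ with bags of size at most $L$. Add $\partial K$ to all these bags, and attach this decomposition to a bag that contains $\partial K$. Doing so for every $K$ gives a tree decomposition of $H/U$ with bags of size at most $Nc(t+1)+L$.
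\end{proof}

\subsection{Putting everything together}

Let $C=\max\{c^2(\rho+1),\,Nc+L\}$. Parts (a), (b) and (c) of Theorem~\ref{thm:red} follow from Lemmas~\ref{lem:path}, \ref{lem:formula} and~\ref{lem:merge}, respectively. The construction calls Proposition~\ref{prop:order} $k$ times and builds a graph with at most $Nn$ vertices, so it takes polynomial time. \qed

\section{Handling the reduced instances}\label{sec:dp}

We keep the notation of Theorem~\ref{thm:red}. Call $Y\subseteq V(H)$ \emph{$U$-consistent} if, for every $u\in U$, it contains all copies of $u$ or none. Its \emph{cost} is
\[
\widehat w(Y)=w\bigl(U\cap\pi(Y)\bigr)+\sum_{y\in Y,\ \pi(y)\notin U}w(\pi(y)).
\]
For bounded $t$, Courcelle's theorem would suffice to minimize this cost. For the QPTAS we need a single-exponential dependence on $t$. We get it by evaluating the formula on $H$, and using the tree decomposition of $H/U$ only to check local conditions.

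\begin{lemma}\label{lem:dp}
If $\tw(H/U)\le C(t+1)$, then in time $2^{O(t+1)}n^{O(1)}$ one can find a $U$-consistent set $Y$ of minimum cost with $H\models\varphi^*(Y)$, or report that none exists.
\end{lemma}

\begin{proof}
Let $F$ be a depth-first search forest of $H$. It has height at most $L$, and every edge of $H$ joins a node to one of its ancestors. The \emph{tag} of a node records its labels, its depth, and, for each of its proper ancestors, whether the two are joined by an equality edge, an adjacency edge or no edge. There are constantly many tags, and the tagged forest determines $H$. Add a dummy node $\bot$, with a tag of its own, as the parent of all roots.

Given $Y$, define \emph{shapes} from the leaves upwards. The shape of a node consists of its tag, a bit saying whether it lies in $Y$, and, for each possible shape $\sigma$, the number of its children of shape $\sigma$, truncated at $k$. Since the height is bounded, there are constantly many shapes.

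The shape of $\bot$ determines whether $H\models\varphi^*(Y)$. To see this, consider the $k$-round Ehrenfeucht--Fra\"{\i}ss\'e game on two structures given by tagged forests whose dummy nodes have the same shape. Duplicator maintains a bijection between the ancestors of the nodes chosen on the two sides that preserves parents and shapes. When Spoiler chooses a node, Duplicator extends the bijection along its root path, from the top down. Each earlier round has used at most one child of any given node, so fewer than $k$ of its children are in use. The truncated counts agree, so an unused child of the required shape is available. Such a bijection preserves labels, edges and membership in $Y$, so Duplicator wins. We can tell which shapes of $\bot$ are accepting by evaluating $\varphi^*$ on one constant-size structure for each shape.

It remains to assign shapes to the nodes, at minimum cost, so that:
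\begin{itemize}
\item every node has the correct tag, and the shape of $\bot$ is accepting;
\item for every $u\in U$, all copies of $u$ have the same bit;
\item the counts in the shape of each node agree with the shapes assigned to its children.
\end{itemize}
By induction from the leaves, such an assignment gives every node its true shape for the set $Y$ defined by the bits.

Compute a tree decomposition of $H/U$ of width $O(t+1)$ in time $2^{O(t+1)}n^{O(1)}$~\cite{Kor}, and add $\bot$ to every bag. Each bag represents $O(t+1)$ nodes of the forest, and both ends of every forest edge are represented in some bag. Make the decomposition nice, with one step that introduces each forest edge. A state of the dynamic program stores, for each node represented in the current bag, its shape and the truncated counts of the shapes of the children whose edges have been introduced so far.

When a vertex of $H/U$ is introduced, we guess shapes for the nodes it represents, with correct tags and a common bit. When an edge is introduced, we increase one count of the parent. At a join, the shapes must agree and the counts are added, again truncated at $k$. When a vertex is forgotten, we compare the counts of its nodes with their shapes, and pay its weight once if the bit is set. At the end we check $\bot$ in the same way and require that it is accepting. There are $2^{O(t+1)}$ states per bag, which gives the running time.
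\end{proof}

\begin{theorem}\label{thm:solve}
Let $\cG$ have bounded expansion and let $\varphi(X)$ be positive. Let $N$, $C$ and the sets $S(v)$ be as in Theorem~\ref{thm:red}. Given $G\in\cG$, weights $w$, a set $D$ and an integer $t\ge0$ with $\tw(G-D)\le t$, one can in time $2^{O(t+1)}n^{O(1)}$ either report that no feasible set exists, or find a feasible set $X$ such that every feasible set $O$ satisfies
\[
w(X)\le w(O)+N\cdot w\bigl(\{v\in O: S(v)\cap D\ne\emptyset\}\bigr).
\]
\end{theorem}

\begin{proof}
Let $U=\{v:S(v)\cap D=\emptyset\}$. By Theorem~\ref{thm:red}(c) we can apply Lemma~\ref{lem:dp}. If $O$ is feasible, then $\pi^{-1}(O)$ is $U$-consistent and satisfies $\varphi^*$ by Theorem~\ref{thm:red}(b). Its cost is at most $w(O)+N\cdot w(O\setminus U)$. So the lemma returns a set $Y$ of at most this cost.

Output $X=\pi(Y)$. Clearly $w(X)\le\widehat w(Y)$. Since $Y\subseteq\pi^{-1}(X)$ and $\varphi^*$ is positive, we have $H\models\varphi^*(\pi^{-1}(X))$. By Theorem~\ref{thm:red}(b), $X$ is feasible.
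\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), apply Theorem~\ref{thm:solve} with $D=V(G)$ and $t=0$. This gives an $(N+1)$-approximation.

In (ii) and (iii) the class has bounded expansion by Proposition~\ref{prop:be}. Put $a=\lceil NC/\varepsilon\rceil$ and compute an $(a,t)$-system $D_1,\dots,D_m$. Apply Theorem~\ref{thm:solve} to each $D_j$, and return the lightest of the resulting sets. Let $O$ be an optimal solution. Each set $S(v)$ has at most $C$ elements, so it meets at most $Cm/a$ of the sets $D_j$. The average weight of the $m$ results is therefore at most
\[
w(O)+\frac{NC}{a}\,w(O)\le(1+\varepsilon)\,w(O).
\]
In (ii) we have $t=f(a)$, and the running time is $g(a)\,2^{O(f(a)+1)}n^{O(1)}$. In (iii), Proposition~\ref{prop:polylog} gives $t=p(a\log n)$, and the running time is quasi-polynomial for fixed $\varepsilon$.
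\end{proof}

On a proper minor-closed class, $(a,O(a))$-systems can be computed in polynomial time~\cite{DHK}. This gives the running time $2^{O(1/\varepsilon)}n^{O(1)}$ stated in the introduction.

We turn to disk graphs. The \emph{ply} of a set of disks is the largest number of them that share a point. The next lemma is the shifting argument of Erlebach, Jansen and Seidel~\cite{EJS}, which we include for completeness.

\begin{lemma}\label{lem:shift}
Given a set of disks of ply at most $q$ and an integer $a\ge1$, one can compute in time polynomial in $a$ and the input size an $(a,O(qa^4))$-system for their intersection graph.
\end{lemma}

\begin{proof}
Let $b=4a$. A disk has \emph{level} $\ell$ if its diameter lies in $((b+1)^{-\ell-1},(b+1)^{-\ell}]$. Fix $s\in\{0,\dots,b-1\}$. The \emph{$\ell$-lines} are the horizontal and vertical lines at the coordinates $i(b+1)^{-\ell}$ with $i\equiv s\pmod b$. Let $D_s$ consist of the disks that meet a line of their own level. Every disk lies in at most $4=b/a$ of the sets $D_s$.

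Every $\ell$-line is an $(\ell+1)$-line. Hence the open squares cut out by the $\ell$-lines, called $\ell$-cells, form a forest under inclusion as $\ell$ ranges from the smallest to the largest level. Let the bag of an $\ell$-cell consist of the disks outside $D_s$ of level at most $\ell$ that meet it. A disk of level $\ell$ outside $D_s$ lies in one $\ell$-cell, and the bags containing it form a subtree rooted at that cell. If two such disks intersect, the cell of the one with the larger level has both in its bag. So these bags, with the trees of the forest linked arbitrarily, form a tree decomposition.

An $\ell$-cell has side $b(b+1)^{-\ell}$. Every disk in its bag contains a disk of diameter $(b+1)^{-\ell-1}$ that meets the cell. Comparing areas shows that the bag has $O(qb^4)$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Suppose that $\mathcal K$ excludes the clique on $h$ vertices, and put $q=\lceil h(1+1/\varepsilon)\rceil$. We first reduce the ply, using the clique removal step of~\cite{Disk} in local-ratio form~\cite{BYE}. Start with $w'=w$. While some point lies in $q$ disks of positive $w'$-weight, take $q$ such disks $K_j$ and subtract their smallest $w'$-weight $\lambda_j$ from each of them. Each round sets one more weight to zero, so there are at most $n$ rounds. Let $Z$ be the set of vertices whose final $w'$-weight is zero. The disks outside $Z$ have ply less than $q$.

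The deletion problem is $\Min_\varphi$ for the positive formula stating that every tuple inducing a forbidden graph contains a vertex of $X$. By Lemma~\ref{lem:shift}, disk graphs of ply less than $q$ form a fractionally treewidth-fragile class, and the systems can be computed from the realization. By Theorem~\ref{thm:main}(ii) we can find a $(1+\varepsilon)$-approximate solution $X'$ for $(G-Z,w')$. The constants now depend on $\varepsilon$ through $q$, but the exponent of $n$ does not. We output the feasible set $X=X'\cup Z$.

Let $O$ be optimal for $(G,w)$. As $\mathcal K$ is closed under induced subgraphs, $O\setminus Z$ is feasible for $G-Z$. Hence $w'(X)=w'(X')\le(1+\varepsilon)w'(O)$. Each $K_j$ is a clique, so $|O\cap K_j|\ge q-h\ge q/(1+\varepsilon)$. Therefore
\[
w(X)\le w'(X)+\sum_j\lambda_jq\le(1+\varepsilon)\Bigl(w'(O)+\sum_j\lambda_j|O\cap K_j|\Bigr)=(1+\varepsilon)\,w(O).\qedhere
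\]
\end{proof}

\section{Conclusion and future work}\label{sec:concl}

We have shown that weighted minimization problems defined by positive first-order formulas have the same three approximation guarantees on sparse graphs that were known for maximization. The proof unfolds the quantifiers into a lift without long paths, and then merges all copies except those that depend on a small deleted set.

Three questions remain. First, our theorem uses the syntactic condition of~\cite{DGKS}, whereas the maximization theorems of~\cite{Meta} require only that the defined property be monotone. We do not handle formulas that are monotone without being positive. Second, can the QPTAS in Theorem~\ref{thm:main}(iii) be made a PTAS? This would follow from an efficient version of Dvo\v{r}\'ak's conjecture~\cite{Frag} that classes with strongly sublinear separators are fractionally treewidth-fragile. By Theorem~\ref{thm:solve}, polynomial-time computable systems of width $O_a(\log n)$ would already suffice. Third, Theorem~\ref{thm:disk} needs a realization, while the unweighted schemes of~\cite{Disk} do not. Can this requirement be removed?

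\begin{thebibliography}{99}\small
\bibitem{Baker} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41, 1994.
\bibitem{BYE} R.~Bar-Yehuda and S.~Even. A local-ratio theorem for approximating the weighted vertex cover problem. \emph{Ann. Discrete Math.} 25, 1985.
\bibitem{BC} \'E.~Bonnet and Y.~Chang. QPTAS for Max Weight Independent Set in graphs with strongly edge-sublinear separators. arXiv:2610.16025, 2026.
\bibitem{DGKS} A.~Dawar, M.~Grohe, S.~Kreutzer, and N.~Schweikardt. Approximation schemes for first-order definable optimisation problems. LICS 2006.
\bibitem{DHK} E.~D. Demaine, M.~Hajiaghayi, and K.~Kawarabayashi. Algorithmic graph minor theory: decomposition, approximation, and coloring. FOCS 2005.
\bibitem{Dom} Z.~Dvo\v{r}\'ak. Constant-factor approximation of the domination number in sparse graphs. \emph{European J. Combin.} 34, 2013.
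\bibitem{Frag} Z.~Dvo\v{r}\'ak. Sublinear separators, fragility and subexponential expansion. \emph{European J. Combin.} 52, 2016.
\bibitem{Strong} Z.~Dvo\v{r}\'ak. On classes of graphs with strongly sublinear separators. \emph{European J. Combin.} 71, 2018.
\bibitem{Thin} Z.~Dvo\v{r}\'ak. Thin graph classes and polynomial-time approximation schemes. SODA 2018.
\bibitem{BakerGame} Z.~Dvo\v{r}\'ak. Baker game and polynomial-time approximation schemes. SODA 2020.
\bibitem{Meta} Z.~Dvo\v{r}\'ak. Approximation metatheorems for classes with bounded expansion. SWAT 2022.
\bibitem{Box} Z.~Dvo\v{r}\'ak, D.~Gon\c{c}alves, A.~Lahiri, J.~Tan, and T.~Ueckerdt. On comparable box dimension. SoCG 2022.
\bibitem{DKT} Z.~Dvo\v{r}\'ak, D.~Kr\'al', and R.~Thomas. Testing first-order properties for subclasses of sparse graphs. \emph{J. ACM} 60, 2013.
\bibitem{DL} Z.~Dvo\v{r}\'ak and A.~Lahiri. Approximation schemes for bounded distance problems on fractionally treewidth-fragile graphs. ESA 2021.
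\bibitem{Hit} Z.~Dvo\v{r}\'ak, D.~Lokshtanov, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. Efficient approximation for subgraph-hitting problems in sparse graphs and geometric intersection graphs. Preprint, 2023.
\bibitem{DN} Z.~Dvo\v{r}\'ak and S.~Norin. Strongly sublinear separators and polynomial expansion. \emph{SIAM J. Discrete Math.} 30, 2016.
\bibitem{EJS} T.~Erlebach, K.~Jansen, and E.~Seidel. Polynomial-time approximation schemes for geometric intersection graphs. \emph{SIAM J. Comput.} 34, 2005.
\bibitem{HQ} S.~Har-Peled and K.~Quanrud. Approximation algorithms for polynomial-expansion and low-density graphs. \emph{SIAM J. Comput.} 46, 2017.
\bibitem{Kor} T.~Korhonen. A single-exponential time 2-approximation algorithm for treewidth. FOCS 2021.
\bibitem{Disk} D.~Lokshtanov, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. A framework for approximation schemes on disk graphs. SODA 2023; arXiv:2211.02717.
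\bibitem{IMF} D.~Lokshtanov, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. Vertex deletion on $H$-induced-minor-free graphs: subexponential FPT algorithms and approximation schemes. arXiv:2611.09071, 2026.
\bibitem{MWZ} B.~F. Mezei, M.~Wrochna, and S.~\v{Z}ivn\'y. PTAS for sparse general-valued CSPs. \emph{ACM Trans. Algorithms} 19, 2023.
\bibitem{Sparsity} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.
\bibitem{Zhu} X.~Zhu. Colouring graphs with bounded generalized colouring number. \emph{Discrete Math.} 309, 2009.
\end{thebibliography}

\end{document}
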